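\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{problem}{Problem}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ux}{\boldsymbol{\xi}}
\newcommand{\uxs}{\boldsymbol{\xi}^{\ast}}
\newcommand{\qq}{\mathbf{q}}
\newcommand{\om}{\omega}
\newcommand{\wo}{\widehat{\omega}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\ep}{\epsilon}

\begin{document}

\title[The joint Hausdorff spectrum of a linear form]{The joint Hausdorff spectrum of the ordinary and the uniform exponent of a linear form}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The best approximations of a linear form in $n\ge2$ real variables determine its ordinary and its uniform exponent. Marnat and Moshchevitin found all pairs of values that these exponents can take. For every $n$ and every such pair, we compute the Hausdorff dimension of the set of linear forms that realize it. For one linear form, this answers a question of Das, Fishman, Simmons and Urba\'nski. Away from the generic pair $(n,n)$ the dimension is given by a single closed expression, which comes from truncating the regular graph of Schmidt and Summerer. Close to $(n,n)$ there is a second regime, and for $n=3$ only there is a third one. We also find the dimension when, in addition, the best approximations are confined to a sublattice of given rank.
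\end{abstract}

\maketitle

{\footnotesize
{\em Keywords}: best approximation, exponents of approximation, Hausdorff dimension, variational principle

Math Subject Classification 2020: 11J13, 11J83}

\section{Best approximations and their exponents}

Fix $n\ge2$. For $\ux\in\R^n$ put $\uxs=(\ux,1)$, and for $\qq\in\R^{n+1}$ let $\hat\qq$ consist of the first $n$ coordinates of $\qq$. We use the maximum norm. The vector $\ux$ is totally irrational if $\qq\cdot\uxs\ne0$ for all non-zero $\qq\in\Z^{n+1}$. As $\Vert\hat\qq\Vert$ grows, the record minima of $|\qq\cdot\uxs|$ are then attained along an infinite sequence $(\qq_j)_{j\ge1}$ of integer vectors, the best approximations of $\ux$. They give the ordinary and the uniform exponent
\[
\om(\ux)=\limsup_{j\to\infty}\frac{-\log|\qq_j\cdot\uxs|}{\log\Vert\hat\qq_j\Vert},\qquad
\wo(\ux)=\liminf_{j\to\infty}\frac{-\log|\qq_j\cdot\uxs|}{\log\Vert\hat\qq_{j+1}\Vert}.
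\]
We have $n\le\wo(\ux)\le\om(\ux)\le\infty$, and both exponents equal $n$ almost everywhere.

\begin{definition}
Let $\EE_n(w,v)$ be the set of totally irrational $\ux\in\R^n$ with $\wo(\ux)=w$ and $\om(\ux)=v$. A pair $(w,v)$ with $n<w<v<\infty$ is \emph{admissible} in dimension $n$ if
\begin{equation}\label{eq:MM}
1+\gamma+\cdots+\gamma^{n-1}\ge w,\qquad\text{where }\gamma=v/w.
\end{equation}
\end{definition}

The question which of these sets are non-empty goes back to Jarn\'ik. It was settled in~\cite{MM}, confirming a conjecture of Schmidt and Summerer~\cite{SS}.

\begin{theorem}[Marnat, Moshchevitin]\label{thm:MM}
Let $n<w\le v<\infty$. Then $\EE_n(w,v)\ne\emptyset$ if and only if $(w,v)$ is admissible.
\end{theorem}

The metrical theory has mostly treated one exponent at a time. The set where $\om\ge v$ has Hausdorff dimension $n-1+(n+1)/(v+1)$ by Bovey and Dodson~\cite{BD}. Marnat~\cite{Mar} studied intersections of such sets for several ordinary exponents. On the uniform side, the singular vectors have dimension $n^2/(n+1)$ by Cheung and Chevallier~\cite{CC}. The dimension of the level sets of $\wo$ was found for $n=2$ by Bugeaud, Cheung and Chevallier~\cite{BCC} and by Das, Fishman, Simmons and Urba\'nski~\cite{DFSU}, and the latter paper has asymptotic estimates for larger $n$. Among the further questions in~\cite[\S~5]{DFSU} is the dimension of the intersection of a level set of $\om$ with a level set of $\wo$. We consider it for one linear form.

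\begin{problem}\label{p1}
Determine the Hausdorff dimension $\dim_H\EE_n(w,v)$.
\end{problem}

To our knowledge, this was open even for $n=2$. There are lower bounds for related planar sets in~\cite{BCC}. Schleischitz~\cite{S1} obtained lower bounds, sharp in special cases, for vectors that give equality in two inequalities of Bugeaud and Laurent.

Problem~\ref{p1} also bears on the geometry of best approximations. Let $R(\ux)$ be the least rank of a sublattice of $\Z^{n+1}$ containing all but finitely many $\qq_j$. Moshchevitin discovered that $R(\ux)$ can be as small as $3$ for every $n$, see~\cite{Mo}. In the paper~\cite{S2}, which is our starting point, Schleischitz computed the dimension of the set where $R=3$. He bounded the dimension of the set where $R\le k$ from both sides in terms of uniform exponents in $k-1$ variables. He also constructed large subsets of $\EE_n(w,w^2)$ on which $R=3$.

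\section{On Problem~\ref{p1}}

\subsection{Main new results}
We solve Problem~\ref{p1} for all $n,w,v$. Let $(w,v)$ be admissible. Throughout the paper we write
\[
\gamma=\frac vw,\qquad \ep=w-n,\qquad \delta=v-w,\qquad \eta=\frac{\ep}{\gamma-1}=\frac{\ep w}{\delta}.
\]
The numbers $\ep$ and $\delta$ need not be small. By \eqref{eq:MM} there is a unique $\zeta\in(1,\gamma^{n-1}]$ such that the truncated geometric progression
\[
z_i=\min\{\gamma^{i-1},\zeta\},\qquad 1\le i\le n,
\]
has sum $w$. Our main term is
\begin{equation}\label{eq:A}
A=A_n(w,v)=\gamma\,(w+\eta+Z),\qquad\text{where } Z=\sum_{1\le i<j\le n}(z_j-z_i).
\end{equation}
A second term is needed near $(n,n)$. Put
\[
\Lambda=\frac{1+\delta}{1+\ep},\qquad \mu=\frac{\delta}{2+\ep},\qquad
\beta_1(\lambda)=\frac{(n-1)\ep\lambda}{\lambda-1},\qquad
\beta_2(\lambda)=\frac{(2\ep+\mu+\ep\mu)\lambda}{(1+\mu)\lambda-1}.
\]
Let $\beta=\beta_1$ if $n\ne3$ and $\beta=\min\{\beta_1,\beta_2\}$ if $n=3$, and define
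\begin{equation}\label{eq:B}
B=B_n(w,v)=\min_{\gamma\le\lambda\le\Lambda}\big(n(1+\ep)\lambda+\beta(\lambda)\big),
\end{equation}
with $B=\infty$ if $\gamma>\Lambda$.

\begin{theorem}\label{main}
For every $n\ge2$ and every admissible pair $(w,v)$ we have
\[
\dim_H\EE_n(w,v)=n-\frac{\min\{A,B\}}{v+1}.
\]
\end{theorem}

For most pairs the term $B$ can be ignored.

\begin{corollary}\label{cor}
Let $(w,v)$ be admissible. Assume that $n\ge3$ and $v\ge n+1/(n-2)$, or that $n=2$ and $w\ge5/2$. Then
\[
\dim_H\EE_n(w,v)=n-\frac{v}{v+1}\left(\frac{v-n}{v-w}+\frac1w\sum_{1\le i<j\le n}(z_j-z_i)\right).
\]
\end{corollary}

The remaining pairs with $\EE_n(w,v)\ne\emptyset$ are much easier. We record them for completeness.

\begin{proposition}\label{bdry}
For $n\le v\le\infty$ and $n<w\le\infty$ we have
\[
\dim_H\EE_n(n,v)=n-1+\frac{n+1}{v+1},\qquad \dim_H\EE_n(w,\infty)=n-2+\frac nw.
\]
\end{proposition}

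We can also restrict the rank of the best approximations while keeping both exponents fixed.

\begin{theorem}\label{rank}
Let $3\le k\le n<w\le v<\infty$. The set $\{\ux\in\EE_n(w,v):R(\ux)\le k\}$ is non-empty if and only if $(w,v)$ is admissible in dimension $k-1$. In this case its Hausdorff dimension is
\[
n-\frac{A_{k-1}(w,v)}{v+1}.
\]
\end{theorem}

\subsection{On the formula}
Equality in \eqref{eq:MM} corresponds to the regular graph of Schmidt and Summerer. In this case $Z=(n-1)w-2\eta$ and $A\le B$. So the vectors that are extremal for Theorem~\ref{thm:MM} form a set of dimension
\[
\frac1{v+1}\left(n+\frac{v(w-n)}{v-w}\right).
\]
This is always positive, and it tends to $n/2$ as $w\to n$. For large exponents the spectrum approaches a staircase, as \eqref{eq:A} gives
\[
\lim_{w\to\infty}\dim_H\EE_n(w,w^{1+1/\alpha})=n-1-\lceil\alpha\rceil,\qquad 0<\alpha\le n-1.
\]

Neither $\beta_1$ nor $\beta_2$ can be omitted. Indeed, let $\delta\to0$ while $\rho=\ep/\delta<1/2$ is fixed. Then
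\[
A-n\to n\rho,\qquad \beta_1(\Lambda)\to\frac{(n-1)\rho}{1-\rho},\qquad \beta_2(\Lambda)\to\frac{1+4\rho}{3-2\rho}.
\]
The second limit is less than the first for $\rho<1/n$. If $n=3$, the third is less than both others for $1/3<\rho<1/2$.

By Theorem~\ref{VP} below, a set defined by a Borel condition on $(\wo,\om)$ has as its dimension the supremum of our formulas over that condition. For example, $n=2$ and $w=3$ lead to $(9-\sqrt{13})/8$, in agreement with~\cite{DFSU} and with the value $(17-\sqrt{13})/8$ in~\cite[Theorem~1.2]{S2}. We do not treat the following question.

\begin{problem}
Find the packing dimension of $\EE_n(w,v)$, and the analogue of Theorem~\ref{main} for several linear forms.
\end{problem}

\section{Preliminary results}

\subsection{The variational principle}
We use the normalization of Roy~\cite{Roy}, with indices starting at $0$. Let $\mathbf L_{\ux}(t)=(L_0(t),\ldots,L_n(t))$ consist of the logarithms of the successive minima of $\Z^{n+1}$ with respect to the body $\{\qq:\Vert\hat\qq\Vert\le1,\ |\qq\cdot\uxs|\le e^{-t}\}$.

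\begin{definition}
A \emph{system} is a continuous map $P=(P_0,\ldots,P_n):[0,\infty)\to\R^{n+1}$, piecewise linear with a locally finite set of break points, with the following properties.
\begin{itemize}
\item[(S1)] $P_0\le\cdots\le P_n$ and $P_0(t)+\cdots+P_n(t)=t$.
\item[(S2)] Inside each interval of linearity there is a maximal group of equal components $P_r=\cdots=P_s$ such that all other components are constant. We call this group the \emph{moving block}, and its common value the current \emph{level}.
\item[(S3)] The current level never jumps upwards.
\end{itemize}
With $r=r(t)$ as in (S2), put
\[
C(t)=\int_0^t r(t')\,dt',\qquad c(P)=\limsup_{t\to\infty}\frac{C(t)}t.
\]
\end{definition}

\begin{theorem}[Das, Fishman, Simmons, Urba\'nski]\label{VP}
Let $\mathcal F$ be a Borel family of continuous maps $[0,\infty)\to\R^{n+1}$ which is closed under bounded perturbations and contains a system. Then
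\[
\dim_H\{\ux\in\R^n:\mathbf L_{\ux}\in\mathcal F\}=n-\inf\{c(P):P\in\mathcal F\text{ is a system}\}.
\]
\end{theorem}

This is the case of $1\times n$ matrices of the variational principle in~\cite[\S~4]{DFSU}. Systems correspond to the templates $(f_1,\ldots,f_{n+1})$ with sum zero of~\cite[Definition~4.1]{DFSU} via
\[
P_i(t)=f_{i+1}\Big(\frac{nt}{n+1}\Big)+\frac t{n+1}.
\]
Here (S2) is the condition on slopes. Condition (S3) says that $P_0+\cdots+P_j$ is convex wherever $P_j<P_{j+1}$. The local contraction rate of~\cite[Definition~4.5]{DFSU} equals $n-r$.

Write $\ell=P_1+\cdots+P_n=t-P_0$. It is standard that $\ux$ is totally irrational if and only if $L_0\to\infty$, and that $t/L_0(t)$ then has lower limit $1+\wo(\ux)$ and upper limit $1+\om(\ux)$. Thus we have to minimize $c(P)$ over the systems with
\begin{equation}\label{eq:exp}
P_0\to\infty,\qquad \liminf \ell/P_0=w,\qquad \limsup \ell/P_0=v.
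\end{equation}

\subsection{Pauses and cuts}
Let $P$ be a system with $P_0\to\infty$. A \emph{pause} is a maximal interval $[a,b]$ with $0<a<b$ on which $P_0$ is constant. A time is \emph{free} if it is not interior to a pause. Only large times and levels will matter.

\begin{lemma}\label{pause}
\begin{itemize}
\item[(i)] If $P_m$ moves in the pause $[a,b]$, then every level between $P_0(a)$ and $P_m(b)$ is attained by the moving block during the pause. Hence $P_i(b)\ge P_{i+1}(a)$ for $0\le i<m$. In particular $P_0(a)=P_1(a)$.
\item[(ii)] After a free time with $P_0<P_1$, only $P_0$ moves until it meets $P_1$. Meanwhile $C$ and $\ell$ are constant.
\item[(iii)] The ratio $\ell/P_0$ increases in pauses and does not increase elsewhere.
\end{itemize}
\end{lemma}

\begin{proof}
Just before $a$ the current level is $P_0$, so (i) follows from (S3). By (i), no pause starts while $P_0<P_1$, which gives (ii). Outside pauses we have $d\ell\le n\,dP_0$, whereas $\ell\ge nP_0$ always. This gives (iii).
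\end{proof}

We subtract a potential from $C$, a device also used in~\cite{DFSU} and~\cite{Mi}. Put
\[
E=\ell-nP_0,\qquad Q=\sum_{1\le i<j\le n}(P_j-P_i)=\sum_{i=1}^n(2i-n-1)P_i,\qquad Y=C-\ell-Q.
\]
Let $N=n-s$ be the number of components above the moving block. Differentiation gives
\begin{equation}\label{eq:dY}
dY=N\,d\ell\quad\text{in pauses},\qquad dY=(N-1)\,d\ell\quad\text{outside pauses}.
\end{equation}

Our main tool is to integrate \eqref{eq:dY} over levels instead of over time. We discard the countably many levels taken by a component at a break point. For any other level $x$ let
\[
N_t(x)=\#\{i:P_i(t)>x\}.
\]
This is non-increasing in $x$, and
\begin{equation}\label{eq:EQ}
E(t)=\int_{P_0(t)}^\infty N_t\,dx,\qquad Q(t)=\int_{P_0(t)}^\infty N_t(n-N_t)\,dx.
\end{equation}
The components cross $x$ in successive blocks, so $t\mapsto N_t(x)$ runs through values $0<c_1<\cdots<c_j<n+1$. We call $c_1,\ldots,c_j$ the \emph{cuts} of $x$. If $j\ge1$, then by \eqref{eq:dY} the crossings of $x$ contribute to $Y$ the density
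\begin{equation}\label{eq:e}
e(x)=\sum_{i=1}^{j-1}c_i(c_{i+1}-c_i)+(c_j-1)(n-c_j).
\end{equation}
Note that $e(x)+n$ counts the pairs of components that cross $x$ in different blocks. Hence deleting cuts does not increase $e$. In particular
\begin{equation}\label{eq:two}
e(x)\ge c_1(n-c_1)\ge n-1\qquad\text{if } j\ge2.
\end{equation}

A block of size $m$ that crosses a level with $N$ components above it has $r=n+1-N-m$, and contributes the density $mr$ to $C$. In a pause, $mr\ge n-N$, with equality if $m=1$ or $r=1$. So if $P_n$ moves in the pause $[a,b]$, then Lemma~\ref{pause}(i) yields
\begin{equation}\label{eq:full}
C(b)-C(a)\ge\int_{P_0(a)}^{P_n(b)}(n-N_a)\,dx=nP_n(b)-\ell(a).
\end{equation}
Equality holds if each of these levels is crossed by just one block, which has $m=1$ or $r=1$.

\subsection{Relations between the parameters}\label{par}
The conditions $\eta\le n-1$, $\zeta\le\gamma$ and $\gamma\le\Lambda$ are equivalent. Assume in this subsection that they hold. Then $\ep<\delta$ and $Z=\ep$. As $\gamma\eta=\eta+\ep$, we get
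\begin{equation}\label{eq:A1}
A=\gamma(n+2\ep)+\eta+\ep\le n(1+\ep)\gamma+\eta+\ep.
\end{equation}
For $\sigma>0$ and $\lambda>1$ put
\[
D(\sigma,\lambda)=\sigma-\frac{\sigma+\ep}{\lambda}.
\]
This increases in both variables. A short calculation shows
\begin{equation}\label{eq:Dval}
D(\eta,\gamma)=0,\qquad D(\eta,\Lambda)=\frac{(n-1-\eta)\ep}{1+\delta},
\end{equation}
as well as
\begin{equation}\label{eq:Deq}
\begin{split}
\sigma+\ep\le\beta_1(\lambda)&\iff D(\sigma,\lambda)\le(n-2)\ep,\\
\sigma+\ep\le\beta_2(\lambda)&\iff D(\sigma,\lambda)\le\ep-(\sigma-1)\mu,
\end{split}
\end{equation}
where the cases of equality correspond. Moreover
\begin{equation}\label{eq:pos}
\ep-(\eta-1)\mu=\frac{\delta-\ep}{2+\ep}>0\qquad\text{if } n=3.
\end{equation}
Since $\beta>\ep$, these formulas give the following.

\begin{lemma}\label{num}
For $\lambda\in[\gamma,\Lambda]$ let $\sigma=\sigma(\lambda)=\min\{\eta,\beta(\lambda)-\ep\}$ and $D=D(\sigma,\lambda)$. Then $0<\sigma\le n-1$ and $\sigma(\gamma)=\eta$. Moreover
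\[
D\le\ep\min\{n-2,\ n-1-\sigma\}.
\]
If $n=3$, then also $\max\{D,0\}\le\ep-(\sigma-1)\mu$.
\end{lemma}

\section{Proof of Theorem~\ref{main}: Lower bounds}\label{low}

We construct systems with \eqref{eq:exp} and $c(P)=\min\{A,B\}/(v+1)$.

Let $\mathbf x,\mathbf y\in\R^{n+1}$ have non-decreasing coordinates, with $x_i\le y_i$ for all $i$. Suppose the non-degenerate intervals $[x_i,y_i]$ have as their union an interval starting at $x_0$. The \emph{sweep} from $\mathbf x$ to $\mathbf y$ is the path
\[
P_i=\min\{y_i,\max\{x_i,x\}\}
\]
as $x$ runs through this union, parametrized by the sum of the components. A sweep starts at the lowest possible level. So an unbounded chain of sweeps starting at the origin is a system.

A \emph{step} $\mathbf x\to\mathbf y\to\mathbf x'$ consists of two sweeps, where $P_0$ is constant in the first and moves throughout the second. Our systems consist of one sweep from the origin, followed by rescaled copies of one or two steps. The ratio $\ell/P_0$ will equal $w$ at $\mathbf x$ and $\mathbf x'$, and $v$ at $\mathbf y$. Then \eqref{eq:exp} holds by Lemma~\ref{pause}(iii). From the end of one pause to the end of the next, $r$ does not decrease, so $C$ is convex there. Hence it suffices to compute $C/t$ at the ends of pauses, where $t=(v+1)P_0$.

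\subsection{The term $A$}
Let $\mathbf z=(1,z_1,\ldots,z_n)$. Since $z_{i+1}\le\gamma z_i$, we may use the step
\[
\mathbf z\to(1,\gamma z_1,\ldots,\gamma z_n)\to\gamma\mathbf z.
\]
In its pause $[a,b]$, each level in $(1,\zeta)$ is crossed by a single component, and $N_a=0$ above $\zeta$. So by \eqref{eq:dY} and \eqref{eq:EQ} the step increases $Y$ by $E(a)=\ep$. Summing over the earlier steps, we find $Y=\eta h+O(1)$ at the point $h\mathbf z$. There $C=(w+\eta+Z)h+O(1)$. At the end of the preceding pause $C$ had the same value and $P_0$ was $h/\gamma$. Thus $c(P)=A/(v+1)$.

\subsection{The term $B$}
We may assume $B<A$. Let $\lambda$ attain the minimum in \eqref{eq:B}. Then \eqref{eq:A1} shows
\begin{equation}\label{eq:less}
\beta(\lambda)<\eta+\ep.
\end{equation}
Put $\mathbf u=(1,\ldots,1,1+\ep)$.

First let $\beta(\lambda)=\beta_1(\lambda)$. Then \eqref{eq:less} and $\eta\le n-1$ imply $\lambda>1+\ep$. Use the step
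\[
\mathbf u\to\big(1,y,\ldots,y,\max\{y,1+\ep\},(1+\ep)\lambda\big)\to\lambda\mathbf u,
\]
with $n-2$ entries $y$. As $\gamma\le\lambda\le\Lambda$, some $y\in[1,\lambda]$ gives $\ell=v$ at the middle point. We have equality in \eqref{eq:full}, so the step increases $C$ by $n(1+\ep)\lambda-w$. Therefore
\[
(v+1)\,c(P)=\big(n(1+\ep)\lambda-w\big)\frac\lambda{\lambda-1}=n(1+\ep)\lambda+\beta_1(\lambda)=B.
\]

Now let $n=3$ and $\beta_2(\lambda)<\beta_1(\lambda)$. By \eqref{eq:less} we have $\sigma=\sigma(\lambda)=\beta_2(\lambda)-\ep$. Then \eqref{eq:Deq} gives $D=\ep-(\sigma-1)\mu<\ep$, so $\sigma>1$. The bound $D\le(2-\sigma)\ep$ of Lemma~\ref{num} now gives $\mu\ge\ep$. Also $\sigma\mu\le\eta\mu=\ep w/(2+\ep)\le3\ep/2$. Hence $\sigma\le3/2$ and $\mu\le3\ep/2$. Since $D+\ep\ge\ep/2+\mu\ge\ep$, we obtain
\begin{equation}\label{eq:lam}
\lambda-1=\frac{D+\ep}{\sigma-D}\ge\frac{D+\ep}{\sigma}\ge\frac{\ep+2\mu}3.
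\end{equation}
Here $\mathbf z=(1,1,\zeta,\zeta)$ with $\zeta=1+\ep/2$. We alternate rescaled copies of the two steps
\[
\mathbf z\to\big(1,y,y,(1+\ep)\lambda\big)\to\lambda\mathbf u,\qquad
\mathbf u\to\big(1,1,(1+\mu)\zeta,(1+\mu)\zeta\big)\to(1+\mu)\mathbf z.
\]
For a suitable $y\in[\zeta,\lambda]$ both middle points have $\ell=v$. The first step increases $C$ by $3(1+\ep)\lambda-w$, again by equality in \eqref{eq:full}. The second increases $C$ by $2\delta$, as $r=2$ throughout its pause. So at the point $h\mathbf z$ we have
\[
C=\frac{3(1+\ep)\lambda-w+2\delta\lambda}{(1+\mu)\lambda-1}\,h+O(1)=(w+\beta_2(\lambda))h+O(1).
\]
At the ends of the two kinds of pauses, $C/P_0$ therefore tends to $B$ and to $(1+\mu)(w+\beta_2(\lambda))$ respectively. By \eqref{eq:lam}, the first value exceeds the second by
\[
3(1+\ep)(\lambda-1)+2\ep-\mu(3+2\ep+\sigma)\ge3\ep-\mu-\sigma\mu\ge0.
\]
Thus again $c(P)=B/(v+1)$.

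\section{Proof of Theorem~\ref{main}: Upper bounds}

\subsection{Outline}
We prove the following estimate.

\begin{proposition}\label{up}
Let $(w,v)$ be admissible. Let $P$ be a system with
\begin{equation}\label{eq:H}
wP_0\le\ell\le vP_0
\end{equation}
for all large $t$, and put $v_0=\limsup\ell/P_0$. Then
\[
c(P)\ge\frac{v_0}{v_0+1}\cdot\frac{\min\{A,B\}}v.
\]
\end{proposition}

A system with \eqref{eq:exp} satisfies \eqref{eq:H} for every pair $(w',v')$ with $n<w'<w$ and $v<v'<\infty$. These pairs are admissible. On the set of admissible pairs, $A$ is continuous and $B$ is lower semicontinuous. Letting $(w',v')\to(w,v)$, we see that the proposition completes the proof of Theorem~\ref{main}.

From now on assume \eqref{eq:H}, that is $\ep P_0\le E\le(\ep+\delta)P_0$. All times and levels are taken large. The discarded initial range causes errors $O(1)$ that do not depend on $t$. Since $E>0$, the component $P_n$ moves only in pauses, and every level has a cut. A pause at height $P_0=h$ increases $\ell$ by at most $\delta h$. So Lemma~\ref{pause}(i) gives
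\begin{equation}\label{eq:top}
P_n\le(1+\delta)P_0.
\end{equation}
By Lemma~\ref{pause}(iii), $\ell/t$ tends to $v_0/(v_0+1)$ along a sequence of ends of pauses. Hence either of the following statements implies the proposition.
\begin{itemize}
\item[(I)] $C\ge(A/v-o(1))\,\ell$ at all free times.
\item[(II)] $c(P)\ge\min\{A,B\}/(v+1)$.
\end{itemize}
The obstacle to (I) is that $P_0$ can travel cheaply inside a large block while a few components wait far above. We will show that the levels just above such a passage are expensive.

\subsection{The case $\eta\le n-1$}
Call a level \emph{simple} if it has exactly one cut. A simple level $x$ is first crossed in a pause $[a,b]$ with $P_n(a)<x<P_n(b)$. We say that $x$ belongs to this pause, and write $h=P_0(a)$. The cut of $x$ is $N_b(x)$. From time $b$ until $P_0$ reaches $x$, nothing moves above $x$, since by Lemma~\ref{pause}(i) this would create a second cut. Evaluating $E$ when $P_0=x$, we get $\int_x^\infty N_b\ge\ep x$. As $\int_h^\infty N_b\le(\ep+\delta)h$, it follows that
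\begin{equation}\label{eq:star}
\int_h^x(N_b+\ep)\le\delta h.
\end{equation}
If the cut is $1$, the same observation and \eqref{eq:top} give
\begin{equation}\label{eq:one}
(1+\ep)x\le P_n(b)\le(1+\delta)h,
\end{equation}
so that $x/h\le\Lambda$. Let $\lambda_0\in[\gamma,\Lambda]$ be the maximum of $\gamma$ and the upper limit of $x/h$, as $x\to\infty$ through the simple levels with cut $1$. If those levels are bounded, let $\lambda_0=\gamma$.

\begin{lemma}\label{key}
At free times with $P_0=P_1$ we have
\[
C-\ell\ge(\sigma(\lambda_0)-o(1))P_0+E.
\]
\end{lemma}

\begin{proof}
Take $\lambda\in[\lambda_0,\Lambda]$ such that $x/h\le\lambda$ for all large simple levels with cut $1$. Such $\lambda$ exist arbitrarily close to $\lambda_0$. Let $\sigma$ and $D$ be as in Lemma~\ref{num}. Fix a free time $t$ with $P_0(t)=P_1(t)=y$. To each level in $(y,P_n(t))$ assign the cuts formed up to time $t$, which are less than $n$, and the further cut $n$. Define $e$ there by \eqref{eq:e} with these cuts. By \eqref{eq:dY} and \eqref{eq:EQ}, at time $t$ we have
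\[
C-\ell=Y+Q=\int^{P_n(t)}e\,dx+O(1).
\]
It suffices to show that this integral is at least $\sigma y+E(t)-O(1)$.

\emph{Step 1: Stretches.}
Let $J=\{1,n\}$ if $\sigma\le n-2$, and $J=\{1,\ldots,n\}$ otherwise. Suppose that some simple level below $y$ with cut in $J$ belongs to the pause $[a,b]$. Let $x$ be the supremum of all such levels, and call $I=[h,x]$ the \emph{stretch} of the pause. It is \emph{thin} if one of these levels has cut $1$, and \emph{thick} otherwise. Then $x\ge P_n(a)$, and \eqref{eq:star} holds. As $N_b$ is non-increasing, a thin stretch satisfies \eqref{eq:one} and $x/h\le\lambda$, while $N_b\ge2$ on a thick one.

The next pause in which $P_n$ moves begins at height at least $x$. So the stretches do not overlap, and they lie below $y$. We add the \emph{terminal} stretch $[y,P_n(t)]$, on which we set $N_a=N_t$ and $N_b=n$. Define
\[
f=\begin{cases}
e-N_a-\frac\sigma w(n-N_b)&\text{on thick stretches},\\
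e-N_a&\text{on thin stretches and on the terminal one},\\
e-\sigma&\text{at all other levels below }y.
\end{cases}
\]
On a stretch we have $N_a<N_b$ by Lemma~\ref{pause}(i). Here $N_b$ is a cut, and so is $N_a$ unless it vanishes. Hence $e-N_a\ge(N_b-1)(n-N_b)$, and $f\ge0$ because $\sigma<w$. A level outside the stretches either satisfies \eqref{eq:two}, or it is simple with cut outside $J$ and then $e\ge n-2\ge\sigma$. So $f\ge0$ there too.

On a stretch $I=[h,x]$ below $y$ we have $\int_IN_a=E(a)\ge\ep h$. By \eqref{eq:star} and $\sigma\le\eta$ we have $\ep h\ge\frac\sigma w\int_I(N_b+\ep)$. For thin $I$ we use instead that $\ep h\ge\sigma(x-h)-Dx$. Thus
\begin{equation}\label{eq:three}
\int_Ie\ge\int_If+\begin{cases}
\sigma|I|&\text{if $I$ is thick},\\
\sigma|I|-Dx&\text{if $I$ is thin},\\
E(t)&\text{if $I$ is terminal}.
\end{cases}
\end{equation}
It remains to compensate the loss $Dx$ of each thin stretch.

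\emph{Step 2: Gaps.}
To a thin stretch $[h,x]$ with pause $[a,b]$ attach the \emph{gap} $G=(x,(1+\ep)x)$. It lies in $(P_n(a),P_n(b))$, so different gaps are disjoint. Each level in $(x,P_n(b))$ has first cut $1$. By the choice of $x$ it has a second cut as well. So at levels of $G$ outside all stretches, \eqref{eq:two} gives $f\ge n-1-\sigma$.

Suppose a level in $(x,P_n(b))$ lies in a stretch $I'$. This is a later stretch, possibly the terminal one, and we mark its data by primes. Applying \eqref{eq:e} to the cuts $1\le N_{a'}<N_{b'}$ gives
\begin{equation}\label{eq:gap}
\begin{split}
e-N_{a'}&\ge N_{a'}(N_{b'}-N_{a'})-1+(N_{b'}-1)(n-N_{b'})\\
&\ge n-2+(N_{b'}-2)(n-N_{b'}).
\end{split}
\end{equation}
Hence $f\ge n-2$, unless $I'$ is thick and $N_{b'}=2<n$. This exception requires $J\ne\{1,n\}$, so $\sigma>n-2$. If $n\ge4$, then $\sigma>n/2$, and we still have
\[
f\ge(n-2)(1-\sigma/n)\ge n-1-\sigma.
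\]
So Lemma~\ref{num} yields $\int_Gf\ge Dx$, unless $n=3$ and the exception occurs at some level of $G$.

\emph{Step 3: The exception for $n=3$.}
Now $\sigma>1$, and some level of $G$ in the thick stretch $I'=[h',x']$ has $N_{a'}=1$ and $N_{b'}=2$. No pause between $b$ and $a'$ has crossed this level. Hence $P_n(a')=P_n(b)$ by Lemma~\ref{pause}(i). We claim that $e\ge N_{a'}+1$ on all of $I'$. Below $P_n(a')$ this is \eqref{eq:gap}, because $h'\ge x$. Above $P_n(a')$ we have $N_{a'}=0$ and $N_{b'}=2$, so $e\ge1$. Further, \eqref{eq:star} gives $|I'|\le\mu h'$. By Lemma~\ref{num} it follows that
\[
\int_{I'}e\ge\ep h'+|I'|\ge\sigma|I'|+\big(\ep-(\sigma-1)\mu\big)h'\ge\sigma|I'|+Dx.
\]
We use this for $I'$ in place of \eqref{eq:three}. No other gap is affected, since earlier gaps lie below $x$ and later ones above $x'$. So all losses are compensated, and summation proves the lemma.
\end{proof}

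We finish the present case. Put $\sigma_0=\sigma(\lambda_0)$. By \eqref{eq:H},
\[
\sigma_0P_0+E=\ell-(n-\sigma_0)P_0\ge\frac{\sigma_0+\ep}w\,\ell.
\]
If $\sigma_0=\eta$, then (I) follows from Lemma~\ref{key}, Lemma~\ref{pause}(ii) and $Z=\ep$. Otherwise $\sigma_0+\ep=\beta(\lambda_0)$, and $\lambda_0>\gamma$ by Lemma~\ref{num}. So there are simple levels $x\to\infty$ with cut $1$ and $x/h\to\lambda_0$. For their pauses, \eqref{eq:full}, \eqref{eq:one} and Lemma~\ref{key} give
\[
C(b)\ge nP_n(b)+C(a)-\ell(a)\ge\big(n(1+\ep)\lambda_0+\beta(\lambda_0)-o(1)\big)h\ge(B-o(1))h.
\]
As $b\le(v+1)h$, we get (II).

\subsection{The case $\eta>n-1$}
We bound $Q$ and $Y$ separately. Put $\pi_j=w(P_1+\cdots+P_j)/\ell$, so that $\pi_0=0$ and $\pi_n=w$. Suppose one of $P_{j+1},\ldots,P_n$ moves in the pause $[a,b]$. Then Lemma~\ref{pause}(i), together with $wP_1(a)\le\ell(a)$ and $\ell(b)\le\gamma\ell(a)$, gives
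\begin{equation}\label{eq:pi}
\pi_{j+1}(a)\le1+\gamma\pi_j(b).
\end{equation}
The next lemma is in the spirit of the known proofs of Theorem~\ref{thm:MM}, compare~\cite{RC}.

\begin{lemma}\label{Q}
At free times we have $Q\ge Z\ell/w$.
\end{lemma}

\begin{proof}
We show by induction on $j<n$ that $\pi_j\le1+\gamma+\cdots+\gamma^{j-1}$ at free times. Given a free time $t$, let $t'\ge t$ be the last free time at which $P_{j+1}+\cdots+P_n$ has the same value. Then $\pi_j(t)\le\pi_j(t')$. If a pause starts at $t'$, apply \eqref{eq:pi} with $j-1$ in place of $j$. Otherwise a block containing $P_0,\ldots,P_{j+1}$ moves after $t'$, and $\pi_j(t')\le j$. This completes the induction.

The sequence $(\pi_j)$ is convex and ends at $w$. The partial sums of the $z_i$ agree with our bound up to some index, and are linear from there until they end at $w$. So $\pi_j\le z_1+\cdots+z_j$ for all $j$. The lemma follows, because $wQ/\ell=(n-1)w-2\sum_{j<n}\pi_j$, and $Z$ is given by the same expression in the partial sums of the $z_i$.
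\end{proof}

Put $d_i=(n-i)(z_{i+1}-z_i)$ for $1\le i<n$. Then
\begin{equation}\label{eq:d}
\sum d_i=\ep,\qquad \sum i\,d_i=Z,\qquad d_i\le(\gamma-1)(n-i)z_i\le\delta.
\end{equation}
In particular
\begin{equation}\label{eq:etaZ}
\eta\le\sum(n-i)z_i=\frac{(n-1)w-Z}2.
\end{equation}
Define
\[
\rho=\frac\ep\delta=\frac\eta w,\qquad k=\lceil\rho\rceil\le n-1,\qquad \theta=\rho-k+1\in(0,1],\qquad W=Y-\rho\ell.
\]

\emph{Step 1: Where $W$ can decrease.}
Call a pause \emph{high} if one of the top $k$ components moves in it. Let $[a,b]$ be a high pause and $P_{n-j}$ its highest moving component, so $j<k$. Write $\Delta$ for increments over the pause, and let $M=N_b-N_a$. On $(P_0(a),P_{n-j}(b))$ we have $M\ge1$ and $N_a\ge j$. Integrating over this interval, we get from \eqref{eq:dY}
\[
\Delta Y\ge\int N_aM=j\,\Delta\ell+\int(N_a-j)+\int(N_a-j)(M-1).
\]
The middle term equals $\sum_{i=1}^{n-j}(P_i(a)-P_0(a))$. By \eqref{eq:top} it is at least $(\ep-j\delta)P_0(a)$. Since $\rho-j\ge\theta$ and $\Delta\ell\le\delta P_0(a)$, we obtain
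\begin{equation}\label{eq:high}
\Delta W\ge\theta\big(\delta P_0(a)-\Delta\ell\big)+\int(N_a-j)(M-1)\ge0.
\end{equation}

In all other pauses $N\ge k$. Outside pauses also $N\ge k$, because \eqref{eq:top} gives $\ep P_0\le E\le N\delta P_0$. Call motion outside pauses \emph{critical} if $N=k$. Then \eqref{eq:dY} shows that outside high pauses
\begin{equation}\label{eq:low}
dW=-\theta\,d\ell\quad\text{for critical motion},\qquad dW\ge(1-\theta)\,d\ell\quad\text{otherwise}.
\end{equation}
If critical motion eventually ceases, then $W$ is bounded below at free times. As $C=W+(1+\rho)\ell+Q$, Lemma~\ref{Q} gives (I). So we may assume that critical motion occurs at arbitrarily large times, and we will prove (II).

\emph{Step 2: The loss in one episode.}
Group the closed intervals of critical motion into \emph{episodes}, according to the values of the top $k$ components. Consider an episode with first time $t^-$ and last time $t^+$. Put $h^-=P_0(t^-)$ and $h=P_0(t^+)$. Both times are free, and at both we have $P_0=\cdots=P_{n-k}$.

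For $n-k\le j<n$, the components $P_{j+1},\ldots,P_n$ move only in pauses. Given a free time $t$, let $[a,b]$ be the last pause before $t$ in which one of them moves. Then $\pi_j(b)\le\pi_j(t)$, so $\pi_{j+1}(a)\le1+\gamma\pi_j(t)$ by \eqref{eq:pi}. Going back $k$ times in this way from $t^-$, we find
\begin{equation}\label{eq:back}
w\le1+\gamma+\cdots+\gamma^{k-1}+(n-k)\gamma^k\,\frac{wh^-}{\ell(t^-)}.
\end{equation}
The last fraction is at most $1$, so $\zeta\le\gamma^k$. Since $\eta>n-1$ means $\zeta>\gamma$, we have $k\ge2$, and thus $\delta<\ep$. Moreover $d_i=0$ for $i>k$. As $\ep>(k-1)\delta$, \eqref{eq:d} forces $d_k>0$. Hence
\[
z_i=\gamma^{i-1}\quad(i\le k),\qquad z_{k+1}=\cdots=z_n=\zeta=\gamma^{k-1}\big(1+\tau(\gamma-1)\big)
\]
for some $\tau\in(0,1]$. By Chebyshev's sum inequality,
\[
\rho w=\sum_{i<k}(n-i)z_i+(n-k)\tau z_k\le\frac wn\Big(\sum_{i<k}(n-i)+(n-k)\tau\Big).
\]
With $u=n(1-\theta)$ and $K=k(k+1)/2$, this reads
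\begin{equation}\label{eq:tau}
(n-k)(1-\tau)\le u-K.
\end{equation}
In particular $n>K$, so $n\ge K+1\ge2k$.

Now \eqref{eq:back} gives
\[
\ell(t^-)\le wh^-\gamma^k/\zeta\le wh^-+(1-\tau)\delta h.
\]
On the other hand $\ell(t^-)+(n-k)(h-h^-)=\ell(t^+)\ge wh$. Hence $(k+\ep)(h-h^-)\le(1-\tau)\delta h$. There is no high pause in $[t^-,t^+]$, so \eqref{eq:low} and \eqref{eq:tau} yield
\begin{equation}\label{eq:loss}
W(t^+)-W(t^-)\ge-\theta(n-k)(h-h^-)\ge-\frac{u-K}2\,g,\qquad\text{where } g=\frac{2\theta\delta h}{k+\ep}.
\end{equation}

\emph{Step 3: The loss is recovered before the next episode.}
By \eqref{eq:top}, at time $t^+$ we have
\[
P_{n-k+1}-h\ge\ep h-(k-1)\delta h=\theta\delta h>g.
\]
For $x\in(h,h+g]$ let $t(x)$ be the first time with $P_0=x$, and put $t^*=t(h+g)$. There is no critical motion in $(t^+,t^*)$. Before the next high pause this holds by the definition of $t^+$. After it, $P_{n-k}>h+g$ by Lemma~\ref{pause}(i).

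Let $p(x)$ be the number of high pauses in $[t^+,t(x)]$. Let $S$ be the sum of the non-negative terms $\delta P_0(a)-\Delta\ell$ over the high pauses in $[t^+,t^*]$. During $[t^+,t^*]$, each of $P_1,\ldots,P_{n-k}$ crosses each level $x\in(h,h+g)$. By \eqref{eq:low}, a component that does so outside a high pause adds at least the density $1-\theta$ to $W$. A high pause in which $M$ components cross $x$ adds at least $M-1$ to the integrand in \eqref{eq:high}, because $N_a(x)\ge k>j$. Therefore
\[
W(t^*)-W(t^+)\ge\theta S+(1-\theta)\int_h^{h+g}\big(n-k-p(x)\big)\,dx.
\]
From \eqref{eq:H} we get
\[
p(x)\,\delta h\le S+\ell(t(x))-\ell(t^+)\le S+\delta h+v(x-h).
\]
Insert this bound. The resulting coefficient of $S$ is non-negative, as $g<\theta\delta h$. Also $v/(k+\ep)\le n/k$, since $v\le n+2\ep$ and $n\ge2k$. So
\[
W(t^*)-W(t^+)\ge(1-\theta)g\Big(n-k-1-\frac{vg}{2\delta h}\Big)\ge\frac{ug}n\Big(n-k-1-\frac{n-u}k\Big).
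\]
Adding \eqref{eq:loss} and using the inequality between the arithmetic and geometric means, we conclude
\begin{align*}
\frac{W(t^*)-W(t^-)}g&\ge u\Big(\frac12-\frac1k\Big)+\frac{u^2}{nk}+\frac{k(k+1)}4-\frac{u(k+1)}n\\
&\ge u\Big(\sqrt{\frac{k+1}n}-\frac{k+1}n\Big)\ge0.
\end{align*}
By Step 1, at the start of the next episode $W$ is at least $W(t^*)$. Hence $W$ is bounded below along the times $t^-$.

\emph{Step 4: Conclusion.}
At time $t^-$ we have $Q\ge(n-k)E$. Thus
\[
C\ge(1+\rho)\ell+(n-k)(\ell-nP_0)-O(1).
\]
The quotient of the main term by $t=\ell+P_0$ increases with $\ell/P_0$. So
\[
c(P)\ge\frac{w+\eta+(n-k)\ep}{w+1}.
\]
Put $T=w+\eta+Z=A/\gamma$. Since $\eta>w$, \eqref{eq:etaZ} gives $T\le nw-\eta\le(n-1)w$. By \eqref{eq:d} and $n\ge2k\ge4$,
\[
(n-k)\ep-Z=\sum_{i\le k}(n-k-i)d_i\ge d_1=(n-1)(\gamma-1)\ge\frac{\gamma-1}w\,T.
\]
Finally $\gamma+1/\gamma\ge2$, and therefore
\[
c(P)\ge\frac T{w+1}\Big(1+\frac{\gamma-1}w\Big)\ge\frac T{w+1/\gamma}=\frac A{v+1}.
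\]
This is (II). Proposition~\ref{up} and Theorem~\ref{main} are proved.

\section{Proof of Corollary~\ref{cor} and Proposition~\ref{bdry}}

\subsection{The corollary}
The stated expression equals $n-A/(v+1)$, so we must show $B\ge A$. We may assume $\eta\le n-1$ and use \S~\ref{par}.

If $n=2$, the function in \eqref{eq:B} equals $A$ at $\lambda=\gamma$. As $\gamma-1\ge\ep$, its derivative is at least $2(1+\ep)-1/\ep$, which is positive for $\ep\ge1/2$.

Let $n\ge3$ and suppose $B<A$. Then \eqref{eq:less} holds, and since $\beta$ decreases we have $\beta(\Lambda)<\eta+\ep$. If $\beta_1(\Lambda)<\eta+\ep$, then \eqref{eq:Dval} and \eqref{eq:Deq} give $\eta+(n-2)\delta<1$. Hence $\delta<1$ and $\eta>(n-2)\ep$, so $v-n=\ep+\delta<1/(n-2)$. Otherwise $n=3$, and
\[
\ep-(\eta-1)\mu<D(\eta,\Lambda)\le\ep.
\]
Thus $\eta>1$, and \eqref{eq:Dval} and \eqref{eq:pos} give
\[
\frac{2-\eta}{1+\delta}>\frac{w-\eta}{\eta(w-1)}\ge\frac{3-\eta}{2\eta}.
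\]
As $4\eta(2-\eta)<3(3-\eta)$ for every real $\eta$, we get $\ep<\delta<1/2$ and $v<4$. Both cases contradict the assumption on $v$.

\subsection{The proposition}
Every system has $E'\le r$. So $C\ge t-(n+1)P_0-O(1)$, and \eqref{eq:exp} implies $c(P)\ge1-(n+1)/(v+1)$. For $w=n$ equality is attained as follows. Let all components move together, except for rescaled steps
\[
(1,\ldots,1)\to(1,v_j/n,\ldots,v_j/n)\to(v_j/n,\ldots,v_j/n)
\]
at a sufficiently sparse sequence of times, where $n<v_j<\infty$ and $v_j\to v$.

Now let $v=\infty$ and $n<w'<w$. At large times $Y$ does not decrease, by \eqref{eq:dY}. At large free times $w'P_1\le\ell$ by Lemma~\ref{pause}(ii), so $Q\ge\ell-nP_1\ge(1-n/w')\ell$. Since $\ell/t\to1$ along a sequence of free times, we get $c(P)\ge2-n/w$. For equality, take $\mathbf z_j=(1,1,\zeta_j,\ldots,\zeta_j)$ with $\zeta_j>1$ and $1+(n-1)\zeta_j\to w$. Pass from $h_j\mathbf z_j$ to $h_{j+1}\mathbf z_{j+1}$ by a step whose second sweep moves only $P_0$. If $h_j$ grows fast enough, then \eqref{eq:exp} holds and $Y=o(\ell)$ at the ends of pauses. As in \S~\ref{low}, this gives $c(P)=2-n/w$.

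\section{Proof of Theorem~\ref{rank}}

We follow the reduction in~\cite[\S\S~5--6]{S2}, keeping track of both exponents. Let $X$ be the set in question.

Let $\ux\in X$. Choose a basis $\mathbf b_1,\ldots,\mathbf b_{n+1}$ of $\Z^{n+1}$ whose first $k$ vectors span a lattice $\mathcal L$ containing all large best approximations. Consider the projective map
\[
\ux\mapsto\Big(\frac{\mathbf b_i\cdot\uxs}{\mathbf b_k\cdot\uxs}\Big)_{i\ne k},
\]
which is locally bi-Lipschitz where it is defined. Let $\ux'$ consist of the first $k-1$ coordinates of the image. The linear form of $\ux'$ on $\Z^k$ is a constant multiple of that of $\ux$ on $\mathcal L$, and the norms are comparable. Hence $\ux'\in\EE_{k-1}(w,v)$. There are countably many bases, so
\[
\dim_HX\le\dim_H\big(\EE_{k-1}(w,v)\times\R^{n-k+1}\big)=\dim_H\EE_{k-1}(w,v)+n-k+1.
\]

For the converse we use the argument of Moshchevitin~\cite[Theorem~12]{Mo}. Fix $\ux'\in\EE_{k-1}(w,v)$ and $w'\in(n,w)$. For almost all $\ux''\in\R^{n-k+1}$, the vector $\ux=(\ux',\ux'')$ is totally irrational. By the Borel--Cantelli Lemma, for almost all $\ux''$ the inequality $|\qq\cdot\uxs|\le\Vert\hat\qq\Vert^{-w'}$ has only finitely many integer solutions with $(q_k,\ldots,q_n)\ne\mathbf 0$. All large best approximations of $\ux$ satisfy this inequality, since $\wo(\ux)\ge\wo(\ux')>w'$. So they are the best approximations of $\ux'$ with zeros inserted, and $\ux\in X$. The slicing inequality~\cite[2.10.25]{Fe} now gives the reverse estimate for $\dim_HX$.

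We have also shown that $X\ne\emptyset$ if and only if $\EE_{k-1}(w,v)\ne\emptyset$. Since $w>k$, Theorem~\ref{thm:MM} and Corollary~\ref{cor} in dimension $k-1$ complete the proof.

\end{document}
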